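# The finitary classification of metric monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finitary monads on metric spaces and on complete metric spaces. They are the monads presented by finitary operations and quantitative equations whose domains and premises are given by *strict* inequalities. We also determine the sifted weights over both categories and the monads preserving sifted colimits. Over complete spaces, sifted colimits are generated by directed colimits alone. This solves a problem of Rosický. Finally, we show that neither the 1-basic nor the ω-basic monads of quantitative algebra can be characterized by any property of the underlying functor. In particular, a question of Adámek has a negative answer. We give an exact criterion for both classes that uses the multiplication.

## 1. Introduction

Let **Met** be the category of extended metric spaces and nonexpansive maps, and **CMet** its full subcategory of complete spaces. We write $\mathbf V$ for either one. A *cover* is a surjection in **Met** and a map with dense image in **CMet**. A functor is *finitary* if it preserves directed (equivalently, filtered) colimits, and *enriched* if $d(Ff,Fg)\le d(f,g)$.

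On sets, finitary monads are the same as equational theories. The quantitative algebra of Mardare, Panangaden and Plotkin [MPP16, MPP17] calls for a metric version of this theorem. Its operations are nonexpansive. Its axioms $M\vdash s=_\varepsilon t$ require $d(s,t)\le\varepsilon$ under all nonexpansive assignments of a space $M$ of variables. A theory, and its monad, is *ω-basic* if all $M$ are finite, and *1-basic* if they are finite and discrete. The obstacle is that no nonempty metric space is finitely presentable, so the general theory of Kelly and Power [KP] does not apply in the finitary case.

### What was known

* **Uncountable rank.** For regular $\lambda\ge\aleph_1$, enriched $\lambda$-accessible monads on **Met** correspond to theories with metric arities of size $<\lambda$. Those preserving surjections correspond to theories with total operations. See Adámek, Dostál and Velebil [ADV], and also [FMS, A22, R24, MGR].
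* **Finitary monads.** Both correspondences fail for $\lambda=\aleph_0$, because ω-basic monads need not be finitary [R21, A22]. Rosický [R21, §1] left open the characterization of monads on **Met** preserving filtered, or sifted, colimits.
* **1-basic monads.** Strongly finitary monads are 1-basic, and the converse holds for ultrametric spaces [ADV]. The converse fails on **Met** [A26, MGR]. There the 1-basic monads are the weighted colimits of strongly finitary monads [A26].
* **ω-basic monads.** On ultrametric spaces they are the enriched monads preserving surjections and directed colimits of split monomorphisms [A22]. Their characterization on **Met** is an open problem of [ADV]. Adámek [A26, §1] asks whether the ultrametric characterization holds on **Met** or **CMet**.

### Results

Call a map $f$ from a finite space $M$ *strict* if
$$d(fx,fy)<d(x,y)\qquad\text{whenever }0<d(x,y)<\infty .$$
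In an *open theory* (Section 3), arities and contexts are finite spaces. Operations are defined, and equations are imposed, on strict tuples. Each operation symbol has a modulus of uniform continuity. The theory is *nonexpansive* if all these moduli are the identity, and *total* if all arities are discrete.

**Theorem A.** *A monad on $\mathbf V$, enriched or not, is finitary if and only if it is presented by an open theory. The theory can be chosen nonexpansive if and only if the monad is enriched, and total if and only if the monad preserves covers. If both conditions hold, it can be chosen both nonexpansive and total.*

The proof also gives every open theory a complete calculus for strict distance bounds in which all proofs are finite.

A weight is *sifted* if colimits weighted by it commute with finite products in $\mathbf V$. This is the enriched notion [DV, ADV23], and we use it throughout. Call a surjection $e:Y\to X$ *almost split* if every strict map $M\to X$ is a uniform limit of maps $eg$ with $g:M\to Y$ nonexpansive.

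**Theorem B.**

1. *A weight over* **CMet** *is sifted if and only if it is a directed colimit of colimits of ω-chains of representables. Hence an enriched functor between cocomplete* **CMet***-categories preserves sifted colimits if and only if it preserves directed colimits.*
2. *An enriched endofunctor of* **Met** *preserves sifted colimits if and only if it is finitary and sends almost split surjections to surjections.*

Together these give the metric counterpart of the classical correspondence.

**Corollary.** *For an enriched monad $T$ on $\mathbf V$, the following are equivalent:*

* *$T$ preserves sifted colimits and covers;*
* *$T$ preserves directed colimits and covers;*
* *$T$ is presented by total nonexpansive finitary operations and by equations $s=_\varepsilon t$ with finitely many premises $d(x,y)<r$ on the variables.*

For the two original classes, no theorem of this form exists.

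**Theorem C.** *On each of* **Met** *and* **CMet** *there are:*

1. *two enriched monads with the same functor and unit, exactly one of which is 1-basic;*
2. *two enriched monads with the same functor and unit, exactly one of which is ω-basic.*

*The functor in (2) preserves surjections and directed colimits of split monomorphisms.*

Thus Adámek's question has a negative answer, and no other choice of preservation conditions can work. Theorem 5.1 characterizes both classes using the multiplication.

**Sources of ideas.** The theory attached to a monad in Section 3 follows the pattern of [KP, AFMS, ADV]. Definedness judgements occur in [FMS, MGR]. Moduli in signatures come from continuous logic [BBHU], and strict premises are related to the continuous families of implications in [H]. Finite proofs of *non-strict* bounds, a different matter, are studied in [MR]. The chain construction in Section 4 is of the kind used for approximate Fraïssé limits [Ku]. Theorem 5.1 adapts the Birkhoff argument of [MPP17, MU] and the idea of nervous monads [BG].

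## 2. Strict maps

"Map" means nonexpansive map. The spaces $X\times Y$ and $X\otimes Y$ carry the maximum and the sum metric, respectively. We write $2_r=\{0,1\}$ with $d(0,1)=r$. The discrete space on the points of $X$ is $|X|$, and $i:|X|\to X$ is the identity function. The letters $M,N$ denote finite spaces. Where a set of them is needed, we use all metrics on the sets $\{1,\dots,n\}$, $n\ge0$.

A subset *covers* $X\in\mathbf V$ if it is all of $X$ (for **Met**) or dense in $X$ (for **CMet**). For a pseudometric space $P$, let $\widehat P$ be its reflection in $\mathbf V$: identify points at distance zero, and complete if $\mathbf V=\mathbf{CMet}$.

The colimit of a directed diagram $(X_j)$ is $\widehat P$, where $P$ is the colimit of the underlying sets with the pseudometric $\inf_j d(x_j,y_j)$. In particular, directed colimits commute with finite products.

Let $\langle M,X\rangle$ be the space of strict maps $M\to X$. It is an *open* subset of $X^{|M|}$. Strictness is preserved by composition with maps on either side. A strict inequality that holds in a directed colimit holds at some stage, so $\langle M,-\rangle$ is a finitary endofunctor of **Met**.

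For finite $S\subseteq X$ and $\delta>0$, let $S_\delta$ be $S$ with $\delta$ added to every nonzero distance. Put $(S,\delta)<(S',\delta')$ if $S\subseteq S'$ and $\delta'<\delta$. Then
$$X=\operatorname{colim} S_\delta \tag{2.1}$$
is a directed colimit. The inclusions $S_\delta\to S'_{\delta'}$ and $S_\delta\to X$ are strict. Every strict $f:M\to X$ factors through a strict map $M\to f(M)_\delta$ for all small $\delta$.

**Lemma 2.1.** *Let $F:\mathbf V\to\mathbf V$ be finitary, not necessarily enriched.*

* (a) *The elements $Ff(t)$, with $f:M\to X$ strict and $t\in FM$, cover $FX$. Any finitely many of them can be written with the same $f$.*
* (b) *If $f:M\to X$ is strict and $d(Ff(s),Ff(t))<r$, then $f=hg$ with $g:M\to N$ and $h:N\to X$ strict and $d(Fg(s),Fg(t))<r$.*
* (c) *For $t\in FM$ and $\varepsilon>0$ there is $\delta>0$ such that, for all $X$ and all $f,g:M\to X$ with $d(f,g)\le\delta$, we have $d(Ff(t),Fg(t))\le\varepsilon$. If $F$ is enriched, $\delta=\varepsilon$ works.*

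*Proof.* For (a) and (b), apply $F$ to (2.1).

For (c), note that $M=\operatorname{colim}_n M\otimes 2_{1/n}$, and that the two inclusions $j_0,j_1$ of $M$ agree in the colimit. So $d(Fj_0(t),Fj_1(t))\le\varepsilon$ in $F(M\otimes2_\delta)$ for some $\delta=1/n$. Maps $f,g$ at distance at most $\delta$ combine to a map $M\otimes2_\delta\to X$, and we apply $F$ to it. ∎

## 3. Finitary monads are open theories

### 3.1 Definitions

An *open signature* is a set of symbols $\sigma$, each with a finite space $M$ as arity and a function $\delta_\sigma:(0,\infty)\to(0,\infty)$ as modulus. An *algebra* is a space $A\in\mathbf V$ with functions $\sigma_A:\langle M,A\rangle\to A$ such that
$$d(f,g)<\delta_\sigma(\varepsilon)\ \Longrightarrow\ d(\sigma_Af,\sigma_Ag)\le\varepsilon .$$
For $\delta_\sigma(\varepsilon)=\varepsilon$, this says that $\sigma_A$ is nonexpansive. A *homomorphism* is a map $h$ with $h\sigma_A(f)=\sigma_B(hf)$.

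Terms are the usual finite terms, and their values may be undefined. An *open equation* is an expression $M\vdash^\circ s=_\varepsilon t$, where $s,t$ are terms over $M$ and $0\le\varepsilon<\infty$. It holds in $A$ if, under every strict assignment $M\to A$, both terms are defined and have distance at most $\varepsilon$. A finite list of premises $d(x,y)<r$ amounts to such a context $M$: take the shortest-path metric.

An *open theory* is an open signature with a set $E$ of open equations satisfying the following well-formedness condition. Let $\sigma(v_n)_{n\in N}$ be a subterm of an axiom with context $M$, and let $0<d(n,n')<\infty$. Then either

* $v_n,v_{n'}$ are variables at distance at most $d(n,n')$ in $M$, or
* $E$ contains $M\vdash^\circ v_n=_\gamma v_{n'}$ for some $\gamma<d(n,n')$.

For total theories this condition is vacuous. A theory *presents* a monad $T$ if its category of models is isomorphic over $\mathbf V$ to the category of $T$-algebras.

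A map is strict on $M$ exactly when it is nonexpansive on the rescaled space $cM$ for some $0<c<1$. So total nonexpansive open theories are ω-basic. They include the Kantorovich and Wasserstein theories of [MPP16], whose bounds depend continuously on the premises. General moduli also cover, for example, monoids in $(\mathbf{Met},\otimes)$, whose monad is not enriched [ADV].

### 3.2 From theories to monads

Fix an open theory $E$ and a pseudometric space $X$. For terms over $X$ we derive judgements $t{\downarrow}$ and $s<_rt$, where $0<r<\infty$. For a tuple $u=(u_m)_{m\in M}$, let $u:M$ abbreviate the finite list consisting of all $u_m{\downarrow}$ and all $u_m<_{d(m,m')}u_{m'}$ with $0<d(m,m')<\infty$. The rules are as follows.

* **R1.** Infer $x{\downarrow}$ for $x\in X$. Infer $x<_ry$ if $d(x,y)<r$.
* **R2.** From $t{\downarrow}$ infer $t<_rt$. From $s<_rt$ infer $t<_rs$. From $s<_rt$ and $t<_qv$ infer $s<_{r+q}v$.
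* **R3.** Let $\sigma$ have arity $M$. From $u:M$ infer $\sigma(u){\downarrow}$. From $u:M$, $v:M$ and all $u_m<_{\delta_\sigma(\varepsilon)}v_m$, infer $\sigma(u)<_r\sigma(v)$ for any $r>\varepsilon$.
* **R4.** Let $M\vdash^\circ s=_\varepsilon t$ be an axiom. From $u:M$, $s[u]{\downarrow}$ and $t[u]{\downarrow}$, infer $s[u]<_rt[u]$ for any $r>\varepsilon$.

By induction on derivations, if $s<_rt$ is derivable, then so are $s{\downarrow}$, $t{\downarrow}$, and $s<_qt$ for some $q<r$. By R2, so is $s<_{r'}t$ for every $r'>r$.

Let $PX$ be the set of terms $t$ with $t{\downarrow}$ derivable. Give it the pseudometric $d(s,t)=\inf\{r: s<_rt\text{ is derivable}\}$. Then
$$d(s,t)<r\iff s<_rt\text{ has a finite derivation.}\tag{3.1}$$

**Proposition 3.1.** *The space $TX=\widehat{PX}$ is the free model on $X$. The monad $T$ on $\mathbf V$ is finitary and is presented by $E$. It is enriched if $E$ is nonexpansive, and it preserves covers if $E$ is total.*

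In particular, (3.1) is a completeness theorem for the calculus.

*Proof.* **$PX$ is a pseudometric model.** By (3.1), $u:M$ is derivable exactly when $u\in\langle M,PX\rangle$. So R3 defines operations with the required moduli.

Let $u$ be strict. For every subterm $v$ of an axiom with context $M$, we derive $v[u]{\downarrow}$ by induction on $v$. By well-formedness, each inequality needed in R3 follows either from strictness of $u$ or from R4 applied to smaller subterms. Now R4 shows that all axioms hold.

**$TX$ is a model.** Since $\langle M,TX\rangle$ is open in $(TX)^{|M|}$, the distance-preserving map $\langle M,PX\rangle\to\langle M,TX\rangle$ has dense image. For **Met** it is onto. So the operations extend uniquely to $TX$, with the same moduli.

By induction, every subterm $\sigma(v_n)$ of an axiom with context $M$ is defined and continuous on all of $\langle M,TX\rangle$. Indeed, pairs of variables satisfy the required inequalities by strictness. For the other pairs, a bound $d(v_n,v_{n'})\le\gamma<d(n,n')$ holds on a dense set, hence everywhere. The axioms themselves then hold by density.

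**Freeness.** Let $f:X\to A$ be a map into a model. By induction on derivations, $t{\downarrow}$ implies that $t$ is defined under $f$, and $s<_rt$ implies that the values have distance less than $r$. Evaluation is therefore a homomorphism $PX\to A$. Its extension to $TX$ is a homomorphism by density. It is unique because its values on terms are forced.

**Monadicity.** Let $e:B\to A$ be a split coequalizer in $\mathbf V$ of two homomorphisms, with section $j$. Each set-valued functor $\langle M,-\rangle$ preserves this coequalizer. So $A$ has unique operations making $e$ a homomorphism. They are given by $\sigma_A(f)=e\sigma_B(jf)$ and have the required moduli.

Each $\langle M,e\rangle$ is onto. Hence $A$ satisfies the axioms, and a map $h$ out of $A$ is a homomorphism whenever $he$ is. Beck's theorem [ML, VI.7] now applies.

**Finitarity.** Let $Y$ be the pseudometric colimit of a directed diagram $(X_j)$. The colimit in $\mathbf V$ is $\widehat Y$, and $T\widehat Y\cong\widehat{PY}$ by freeness.

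A derivation over $Y$ involves finitely many points and finitely many strict inequalities between them. It therefore lifts to some $X_j$. Two terms with the same image over $Y$ become equal at a later stage. By (3.1), $PY$ is the pseudometric colimit of the $PX_j$. Reflecting into $\mathbf V$ gives $T\widehat Y=\operatorname{colim}TX_j$.

**The special cases.** If $E$ is nonexpansive, terms are nonexpansive in their variables, so $T$ is enriched. If $E$ is total, terms are everywhere defined and continuous in their variables, so $T$ preserves covers. ∎

### 3.3 From monads to theories

Let $(T,\eta,\mu)$ be finitary, and write $k^*=\mu\circ Tk$. For each $t\in TM$, take a symbol $[t]$ of arity $M$ with the modulus given by Lemma 2.1(c). If $T$ is enriched, take the identity modulus. We also write $[t]$ for the term $[t](m)_{m\in M}$. The axioms are:

* **E1.** $M\vdash^\circ[\eta m]=_0m$, for $m\in M$.
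* **E2.** $M\vdash^\circ[s]=_{d(s,t)}[t]$, for $s,t\in TM$ at finite distance.
* **E3.** $N\vdash^\circ[t]\big([km]\big)_{m\in M}=_0[k^*t]$, for $t\in TM$ and strict $k:M\to TN$.

The theory is well formed, by E2 and the strictness of $k$.

In a model $A$, put $f^\dagger(t)=[t]_A(f)$ for strict $f$. The axioms say that each $f^\dagger$ is nonexpansive and that
$$f^\dagger\eta=f,\qquad (f^\dagger k)^\dagger=f^\dagger k^*\qquad(f,k\text{ strict}).\tag{3.2}$$
Every $T$-algebra $(A,a)$ gives a model, with $f^\dagger=a\circ Tf$.

Conversely, suppose that maps $f^\dagger$ satisfying (3.2) are given. Taking $k=\eta g$ gives $(fg)^\dagger=f^\dagger\circ Tg$ for strict $g$. So the maps $f^\dagger$, for the inclusions $f:S_\delta\to A$, form a cocone. By (2.1) and finitarity they induce a map $a:TA\to A$.

Every strict $f$ factors strictly through some $S_\delta$. Hence $a\circ Tf=f^\dagger$ for all strict $f$, and this determines $a$. Taking $M=1$ gives $a\eta=\mathrm{id}$. For strict $f:N\to A$ and $k:M\to TN$,
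$$a\circ Ta\circ TTf\circ Tk=(f^\dagger k)^\dagger=f^\dagger k^*=a\circ\mu\circ TTf\circ Tk .$$
By Lemma 2.1(a), applied to $TT$ and to $T$, the images of the maps $TTf\circ Tk$ cover $TTA$. So $(A,a)$ is a $T$-algebra.

A map $h:A\to B$ preserves the operations exactly when $h\circ a\circ Tf=b\circ Th\circ Tf$ for all strict $f$. By Lemma 2.1(a), this means that $h$ is a morphism of $T$-algebras. Thus the theory presents $T$.

### 3.4 Total operations

Suppose that $T$ also preserves covers, so that each $Ti:T|M|\to TM$ is a cover. Keep only the symbols of discrete arity. Keep E1 and E3 for discrete $M,N$, and replace E2 by the following.

* **E2′.** $M\vdash^\circ[s]=_\varepsilon[t]$, for $s,t\in T|M|$ with $\varepsilon=d(Ti(s),Ti(t))<\infty$.

Every $T$-algebra is a model. Conversely, let $A$ be a model and let $f:M\to A$ be strict. By E2′ there is a unique map $f^\dagger:TM\to A$ with $f^\dagger\circ Ti=(fi)^\dagger$. Clearly $f^\dagger\eta=f$.

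Consider the second identity of (3.2), for $f:N\to A$ and $k:M\to TN$. Precomposing with the cover $Ti_M$ reduces it to the case of discrete $M$. At a fixed $t\in TM$, both sides are then continuous in $k\in(TN)^M$: the left side by the modulus of $[t]$, the right side by Lemma 2.1(c). So we may assume that $k=Ti_N\circ k'$. The identity now reads
$$((fi)^\dagger k')^\dagger=(fi)^\dagger k'^*,$$
which is E3.

Section 3.3 therefore gives a $T$-algebra inducing the given operations. The images of the $Tf$, for $f$ with finite discrete domain, cover $TA$. So this algebra is unique, and the two notions of homomorphism agree.

Together with Proposition 3.1, this proves **Theorem A**. ∎

## 4. Sifted colimits

From now on all functors and monads are enriched.

Let $W:\mathcal C^{op}\to\mathbf V$ be a weight on a small $\mathbf V$-category, and let $D:\mathcal C\to\mathbf V$. Write $wf$ for $Wf(w)$ and $fa$ for $Df(a)$. The weighted colimit $W*D$ is the reflection of the set $\coprod_cWc\otimes Dc$, equipped with the infimum of the lengths of finite chains. A link of a chain is either

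* a pair of points in one $Wc\otimes Dc$, with their distance as length, or
* a pair $(wf,a),(w,fa)$, in either order, with length $0$.

Write $w\cdot a$ for the image of $(w,a)$. We use the standard facts that $W*D$ is cocontinuous in each variable, that $W*\mathcal C(c,-)=Wc$, and that $\mathcal C(-,c)*D=Dc$ [K, Ch. 3].

Call $W$ *approximately filtered* if the following hold for all $r,\delta\in(0,\infty)$.

* **F0.** Some $Wc$ is nonempty.
* **F1.** For $w\in Wc$ and $v\in Wc'$, there are $u\in Wz$, $f:c\to z$ and $g:c'\to z$ with $d(uf,w)<\delta$ and $d(ug,v)<\delta$.
* **F2.** For $w\in Wc$ and $a,b:e\to c$ with $d(wa,wb)<r$, there are $u\in Wz$ and $f:c\to z$ with $d(uf,w)<\delta$ and $d(fa,fb)<r$.

We say that F1 holds *exactly* if one can always arrange $uf=w$ and $ug=v$.

Condition F2 is the metric form of the axiom that separates filtered categories from sifted ones. Here it is forced by commutation with products. Step 1 below turns Johnstone's example of a coequalizer not preserved by a product [ADV, §2] into a general constraint.

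**Proposition 4.1.** *Every sifted weight is approximately filtered. Over* **Met***, it satisfies F1 exactly.*

*Proof.* F0 follows from $W*1=1$. The elements $u\cdot(f,g)$ cover
$$W*(\mathcal C(c,-)\times\mathcal C(c',-))=Wc\times Wc' .$$
This gives F1, exactly so over **Met**. We prove F2 in three steps.

**Step 1.** *Let $x,y\in W*D$ with $d(x,y)<r$, and let $\delta>0$. There are $w\in Wc$ and $a,b\in Dc$ with*
$$d(a,b)<r,\qquad d(w\cdot a,x)<\delta,\qquad d(w\cdot b,y)<\delta .$$

By density we may assume that $x=w_0\cdot a_0$ and $y=w_1\cdot a_1$. Choose $q$ with $d(x,y)<q<r$, and decrease $\delta$ so that $q+\delta\le r$. The constant functor $2_q$ has colimit $2_q\otimes(W*1)=2_q$. Hence
$$W*(D\times2_q)=(W*D)\times2_q .$$
So $(w_0,a_0,0)$ and $(w_1,a_1,1)$ are joined by a chain of length less than $q+\delta$.

Some link changes the last coordinate from $0$ to $1$. It must be of the first kind, say from $(w,a,0)$ to $(w',b,1)$. Its length is
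$$d(w,w')+\max\{d(a,b),q\}.$$
Thus $d(a,b)<r$. Moreover, $d(w,w')$ and the lengths of all other links sum to less than $\delta$. Projecting the chain to $W*D$ gives the other two inequalities.

**Step 2.** *Let $w\in Wc$, $a\in Dc$, $v\in Wc'$ and $b\in Dc'$ satisfy $d(w\cdot a,v\cdot b)<r$, and let $0<\delta<1$. There are $u\in Wz$, $f:c\to z$ and $g:c'\to z$ with*
$$d(uf,w)<\delta,\qquad d(ug,v)<\delta,\qquad d(fa,gb)<r .$$

For maps $\alpha:P\to Y$ and $\beta:Q\to Y$, form the double mapping cylinder by gluing one end of $2_1\otimes P$, and one end of $2_1\otimes Q$, to $Y$. Its underlying set is $P\sqcup Y\sqcup Q$, and $Y$ keeps its metric. The other distances are
$$d(p,y)=1+d(\alpha p,y),\qquad d(p,q)=2+d(\alpha p,\beta q),$$
$$d(p,p')=\min\{d_P(p,p'),\,2+d(\alpha p,\alpha p')\},$$
and symmetrically for $Q$. In particular, a point at distance less than $1$ from $p\in P$ lies in $P$ and has the same distance from $p$ there.

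Let $Z$ be the pointwise cylinder of the transformations $\mathcal C(c,-)\to D\leftarrow\mathcal C(c',-)$ given by $a$ and $b$. Cylinders are built from tensors and pushouts. So $W*Z$ is the cylinder of $Wc\to W*D\leftarrow Wc'$, and in it $d(w,v)<2+r$.

Step 1 gives $u\in Wz$ and $\xi,\zeta\in Zz$ with $d(\xi,\zeta)<2+r$, $d(u\cdot\xi,w)<\delta$ and $d(u\cdot\zeta,v)<\delta$. Since $\delta<1$, the point $\xi$ is some $f\in\mathcal C(c,z)$ and $\zeta$ is some $g\in\mathcal C(c',z)$. Finally, $d(\xi,\zeta)=2+d(fa,gb)$.

**Step 3.** Let $w,a,b,r,\delta$ be as in F2. Decrease $\delta$ so that $\delta<1$ and $q=r-\delta$ exceeds both $\delta$ and $d(wa,wb)$. Put
$$D=\mathcal C(e,-)\times\big(2_{q-\delta}\otimes\mathcal C(c,-)\big),$$
and consider the points $a'=(a,0,\mathrm{id})$ and $b'=(b,1,\mathrm{id})$ of $Dc$.

Since $W*D=We\times(2_{q-\delta}\otimes Wc)$, we have $d(w\cdot a',w\cdot b')<q$. Step 2 gives $u$ and $f,g:c\to z$ with $d(uf,w)<\delta$ and $d(fa',gb')<q$. The last inequality says that $d(fa,gb)<q$ and $d(f,g)<\delta$. Hence $d(fa,fb)<q+\delta=r$. ∎

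**Proposition 4.2.** *Over* **CMet***, every approximately filtered weight is a directed colimit of colimits of ω-chains of representables.*

*Proof.* A *piece* $(\mathcal B,V)$ consists of a countable, not necessarily full, ordinary subcategory $\mathcal B\subseteq\mathcal C$ and countable subsets $Vc\subseteq Wc$ for $c\in\mathcal B$. We require that $V$ is closed under the action of $\mathcal B$, and that F0–F2 hold with data and witnesses in $(\mathcal B,V)$.

Only rational $r,\delta$ need to be considered. So, by repeatedly adding witnesses and composites, any countable set of objects, morphisms and elements can be enlarged to a piece. The pieces are therefore directed by inclusion, with union $(\mathcal C,W)$.

Fix a piece. For a weight $Z$, let $\operatorname{Nat}_{\mathcal B}(V,Z)$ be the set of $\mathcal B$-natural families of maps $Vc\to Zc$. We claim that this functor of $Z$ is represented by a colimit of an ω-chain of representables.

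We construct a chain $c_0\to c_1\to\cdots$ in $\mathcal B$, with composites $f_{mn}:c_m\to c_n$, and elements $w_n\in Vc_n$ such that
$$d(w_{n+1}f_{n,n+1},w_n)<2^{-n}.$$
Start with F0. At step $n$ perform one of the following countably many tasks, scheduling each task infinitely often.

* For $v\in Ve$: use F1 to obtain $g:e\to c_{n+1}$ with $d(w_{n+1}g,v)<2^{-n}$.
* For $m\in\mathbb N$, parallel morphisms $a,b$ of $\mathcal B$, and rational $r$: suppose that $m\le n$, that $a,b$ have codomain $c_m$, and that $d(w_nf_{mn}a,w_nf_{mn}b)<r$. Then use F2 to arrange $d(f_{m,n+1}a,f_{m,n+1}b)<r$. Otherwise take an identity step.

Let $\overline Vc$ be the closure of $Vc$ in the complete space $Wc$. The limits
$$w_m^\infty=\lim_n w_nf_{mn}\in\overline Vc_m$$
exist. They satisfy $w_n^\infty f_{mn}=w_m^\infty$ and $d(w_n^\infty,w_n)\le2^{1-n}$. So $a\mapsto w_n^\infty a$ defines a $\mathcal B$-natural map from the pseudometric colimit $\operatorname{colim}_n\mathcal B(e,c_n)$ to $\overline Ve$.

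Its image is dense by the tasks of the first kind. It preserves distances by the tasks of the second kind: if $d(w_m^\infty a,w_m^\infty b)<r$, then the hypothesis of the task $(m,a,b,r)$ holds for all large $n$.

The values of $Z$ are complete. So, by Yoneda, the elements of $\operatorname{Nat}_{\mathcal B}(V,Z)$ correspond to compatible sequences in the spaces $Zc_n$. These are the morphisms
$$L_{\mathcal B,V}:=\operatorname{colim}_n\mathcal C(-,c_n)\longrightarrow Z .$$
This proves the claim.

Restriction of natural families makes the $L_{\mathcal B,V}$ a directed diagram. A compatible system of natural families on all pieces is exactly a morphism $W\to Z$. So $W$ is the colimit of this diagram. ∎

**Proof of Theorem B(1).** Propositions 4.1 and 4.2 give one direction. Conversely, representable weights are sifted. Sifted weights are closed under directed colimits, because these commute with finite products.

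Let $F$ preserve directed colimits, and fix $D$. The weights $W$ for which $F$ preserves $W*D$ include the representables and are closed under directed colimits. So they include all sifted weights. The converse holds because directed colimits are sifted. ∎

We pass to **Met** by completion, denoted by a bar. Completing hom-spaces and values gives a **CMet**-category $\overline{\mathcal C}$ and functors $\overline W,\overline D$ on it. Comparing maps into complete spaces shows that
$$\overline{W*D}=\overline W*\overline D .$$
If $W$ is approximately filtered, then so is $\overline W$, since all inequalities in F1 and F2 are strict.

**Proposition 4.3.** *A weight over* **Met** *is sifted if and only if it is approximately filtered and satisfies F1 exactly.*

*Proof.* Necessity is Proposition 4.1. For sufficiency, note that $\overline W$ is sifted. So $W*1=1$, and the map
$$W*(D\times D')\to(W*D)\times(W*D')$$
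becomes invertible after completion. It is therefore an isometric embedding. It is onto by exact F1. ∎

**Lemma 4.4.** *A finitary endofunctor $F$ of* **Met** *preserves dense isometric embeddings.*

*Proof.* Let $j:X\to Y$ be one. Each $\langle N,X\rangle$ is dense in $\langle N,Y\rangle$, so $Fj$ is dense by Lemma 2.1(a).

Write two elements of $FX$ as $Ff(s),Ff(t)$ with $f$ strict. Suppose that their images in $FY$ have distance less than $r$. By Lemma 2.1(b), $jf=hg$ with $h:N\to Y$ strict and $d(Fg(s),Fg(t))<r$. Choose a strict $h':N\to X$ with $d(jh',h)<\delta$. Then $d(h'g,f)<\delta$, so $d(Ff(s),Ff(t))<r+2\delta$. Let $\delta\to0$. ∎

**Proof of Theorem B(2).** Let $F$ be finitary, and put $GX=\overline{FX}$ for complete $X$. By Lemma 4.4, $G\overline X=\overline{FX}$ for every $X$. Hence $G$ is a finitary endofunctor of **CMet**.

For sifted $W$, consider the comparison map
$$\kappa:W*FD\to F(W*D).$$
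Its completion is the comparison map $\overline W*G\overline D\to G(\overline W*\overline D)$, which is invertible by part (1). So $\kappa$ is a dense isometric embedding.

Apply this to the finitary functors $\langle M,-\rangle$. It shows that the surjection
$$e:Y=\coprod_{c,\ w\in Wc}Dc\longrightarrow W*D$$
is almost split.

Now suppose that $F$ sends almost split surjections to surjections, so that $Fe$ is onto. By Lemma 2.1(a), each element of $FY$ comes from finitely many summands of $Y$. By F0 and exact F1, the restriction of $e$ to those summands factors through a single map $u\cdot(-):Dz\to W*D$. So $\kappa$ is onto, and hence invertible.

Conversely, let $F$ preserve sifted colimits. Then $F$ is finitary. Let $e:Y\to X$ be an almost split surjection. On the category $\mathcal C$ of finite spaces, define a weight by
$$WM=\{w\in\langle M,X\rangle: w=eg\text{ for some map }g:M\to Y\}.$$
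Finite coproducts give F0 and exact F1.

For F2, let $w\in WM$ and $d(wa,wb)<r$. Factor $w=hf$ through $N=w(M)_\gamma$, with $\gamma$ so small that $d(fa,fb)<r$. The inclusion $h$ is strict and strictness is an open condition. So there are $u\in WN$ arbitrarily close to $h$, and $d(uf,w)\le d(u,h)$.

Thus $W$ is sifted by Proposition 4.3. For the inclusion $J=\mathcal C(1,-)$ we have $W*J=W1=X$, with $w\cdot m=w(m)$. Since $F$ preserves this colimit, every element of $FX$ lies in the image of some $F(eg)$. So $Fe$ is onto. ∎

**Remarks.**

1. The surjectivity condition is not redundant. The map $\{0\}+(0,1]\to[0,1]$ is an almost split surjection, and the finitary functor $\langle2_2,-\rangle$ does not send it to a surjection.
2. Discrete spaces are closed under directed colimits. By Theorem B(1) and completion, they are closed under all sifted colimits in $\mathbf V$. In contrast, every poset is a sifted colimit of discrete posets. So the route to strong finitarity through sifted colimits, which works for posets [ADV23], has no metric analogue.

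## 5. The 1-basic and ω-basic monads

### 5.1 An exact criterion

Let $\mathcal A$ be the class of finite discrete spaces, or the class of all finite spaces. We say *$\mathcal A$-basic* for 1-basic or ω-basic, respectively.

Call $T$ *finitely supported* if each $TX$ is covered by the images of the maps $Tf$, where $f:n\to X$ has finite discrete domain. Such a $T$ preserves covers. An element $t\in Tn$ defines on each $T$-algebra $(B,b)$ the nonexpansive operation $t_B(f)=b(Tf(t))$.

The models of an $\mathcal A$-basic theory are closed under products and subalgebras (closed subalgebras, for **CMet**). The subalgebra generated by a set has size bounded in terms of that set. So free models exist by the adjoint functor theorem, and they are covered by the values of terms. The resulting monad is therefore enriched and finitely supported. The theory presents it, by the monadicity argument of Proposition 3.1.

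**Theorem 5.1.** *For an enriched monad $T$ on $\mathbf V$, the following are equivalent.*

* (a) *$T$ is $\mathcal A$-basic.*
* (b) *$T$ is finitely supported and has the following descent property. Let $(B,b)$ be a $T$-algebra, and let $e:B\to A$ be a surjection through which every map $M\to A$ with $M\in\mathcal A$ lifts. If all operations $t_B$ descend along $e$ to nonexpansive operations on $A$, then $eb$ factors through $Te$.*
* (c) *$T$ is finitely supported, and every monad morphism $S\to T$ from a finitely supported enriched monad that is invertible on $\mathcal A$ is invertible.*

*Proof.* For finitely supported $T$, let $E(T)$ be the theory of Section 3.4, with E2′ restricted to $M\in\mathcal A$ and imposed on all nonexpansive assignments. This theory is $\mathcal A$-basic. By finite support, the $T$-algebras form a full subcategory of its models.

Let $A$ be a model and $f:M\to A$ a map, with $M\in\mathcal A$. As in Section 3.4, E2′ gives a map $f^\dagger:TM\to A$, and (3.2) holds for $k$ with discrete domain. So $f^\dagger$ is a homomorphism extending $f$. It is the only one, because $Ti$ is a cover. Thus
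$$TM\text{ is the free model of }E(T)\text{ on }M,\text{ for }M\in\mathcal A.\tag{5.1}$$

**(a) ⇒ (b).** Each symbol of a presenting theory acts as some $t_B$, so it descends to $A$. The axioms hold in $A$ by the lifting assumption. Hence $A$ is a $T$-algebra and $e$ is a morphism of $T$-algebras.

**(b) ⇒ (a).** We show that $E(T)$ presents $T$. Let $A$ be a model. Let $Y$ be the coproduct of the domains of all maps $M\to A$ with $M\in\mathcal A$, and let $\pi:Y\to A$ be the induced map.

The finite subcoproducts $M$ of $Y$ lie in $\mathcal A$, and the nonempty ones are retracts of $Y$. So $TY$ is covered by a directed union of isometrically embedded spaces $TM$. (If $Y$ is empty, it lies in $\mathcal A$ itself.) By (5.1) and density, there is a homomorphism $e:TY\to A$ with $e\eta=\pi$.

This $e$ satisfies the hypotheses of (b), so $e\mu=a\circ Te$ for some $a:TA\to A$. Since $e$ and $TTe$ are covers, $(A,a)$ inherits the algebra laws from $(TY,\mu)$. Its operations are the given ones, because $e$ is onto and preserves both families of operations.

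**(a) ⇒ (c).** By the two implications above, $E(T)$ presents $T$. A morphism $S\to T$ as in (c) identifies $E(S)$ with $E(T)$. So the composite
$$\mathbf V^T\to\mathbf V^S\to\operatorname{Mod}E(S)$$
is an isomorphism. The second functor is a full embedding, so the first is an isomorphism. Hence $S\to T$ is invertible.

**(c) ⇒ (a).** Let $S$ be the monad presented by $E(T)$. The inclusion $\mathbf V^T\to\mathbf V^S$ corresponds to a monad morphism $S\to T$. It is invertible on $\mathcal A$ by (5.1), so $T\cong S$. ∎

We now show that the multiplication cannot be eliminated from such a criterion. Put $I=2_1$. Both constructions work in **Met** and in **CMet**.

### 5.2 Proof of Theorem C(1)

Let $T$ and $T'$ be the free monads on the functors
$$HX=I+X+X^2,\qquad H'X=I+X+X^2+I\times X .$$
A $T$-algebra has constants $c_0,c_1$ with $c_0=_1c_1$, a unary operation $s$, and a binary operation $p$. So $T$ is 1-basic. A $T'$-algebra has, in addition, a map $u:I\times A\to A$.

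**The functors agree.** Finite products distribute over coproducts. So both free algebras are coproducts indexed by shapes of terms, where a shape forgets the variables and the indices in $I$. A shape with $n$ variable leaves and a total of $k$ occurrences of $c$ and $u$ contributes $I^k\times X^n$.

Always $k+n\ge1$. Each such pair $(k,n)$ occurs for countably infinitely many shapes in either signature: take a binary tree with the appropriate leaves and apply $s$ repeatedly. Hence
$$TX\;\cong\;\coprod_{k+n\ge1}\mathbb N\times I^k\times X^n\;\cong\;T'X$$
naturally in $X$. We match the two shapes consisting of a single variable, so that the units correspond. Transporting the multiplication along this isomorphism gives two monads with the same functor and unit.

**$T'$ is not 1-basic.** Let $B=I\times|I|$. Make $c_0,c_1,s,p$ constant with value $(0,0)$, and put
$$u(j,(j',x))=(j,x).$$
This is a $T'$-algebra. The identity function $e:B\to A=I\otimes I$ is a nonexpansive surjection.

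Every operation $t_B$ is a composite of projections, constants, $u(0,-)$ and $u(1,-)$. All of these are nonexpansive on $A$. If $T'$ were 1-basic, Theorem 5.1(b), applied to the summand $I\times A$ of $T'A$ belonging to $u$, would make $u:I\times A\to A$ nonexpansive.

But $(0,(0,0))$ and $(1,(0,1))$ have distance $1$ in $I\times A$, while their images $(0,0)$ and $(1,1)$ have distance $2$ in $A$. ∎

### 5.3 Proof of Theorem C(2)

A space is *quasi-discrete* if distinct points have distance greater than $1$; these spaces appear in [R21, A22]. They are complete, and they are closed under products and subspaces. So they form a reflective subcategory of $\mathbf V$, with surjective reflections $\rho:X\to QX$. Surjectivity implies that $Q$ is enriched and preserves surjections.

For a semigroup $S$, consider spaces $A$ with an action of $S$ by maps that factor through $\rho:A\to QA$. The free such space on $X$ is
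$$T_SX=X+S\times QX,\qquad sx=(s,\rho x),\qquad s(s',y)=(ss',y),$$
where $S$ is discrete. An algebra for the resulting monad is a family of maps $\alpha_s:QA\to A$ with $\alpha_s\rho\,\alpha_{s'}=\alpha_{ss'}$. This is again such an action.

The functor and unit of $T_S$ depend only on the underlying set of $S$. Let $S$ and $S'$ be the semigroups on $\{a,o\}$ in which every product involving $o$ is $o$, and
$$aa=a\ \text{ in }S,\qquad aa=o\ \text{ in }S'.$$

**$T_S$ is ω-basic.** Take the equations of an $S$-action, together with
$$d(x,y)\le1\ \vdash\ sx=_0sy\qquad(s\in S).$$
These hold in every $T_S$-algebra. Conversely, each $s\in S$ is idempotent and so fixes its image pointwise. The displayed axiom then makes that image quasi-discrete. So the action of $s$ factors through $\rho$.

**$T_{S'}$ is not ω-basic.** Let $K=\{p,q_1,q_2,\dots\}$ with
$$d(q_m,q_n)=1\quad(m\ne n),\qquad d(p,q_n)=1+1/n .$$
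This is a complete metric space. Its reflection identifies all the $q_n$. Their common image is then at distance at most $1$ from the image of $p$. So $QK$ is a point.

Put $K_n=\{p,q_1,\dots,q_n\}$ and
$$A=K+I+\{z\},\qquad B=\coprod_{n\ge1}K_n+I+\{z\}.$$
On both spaces let $o$ be constant with value $z$. Let $a$ send each copy of $p$ to $0\in I$, each copy of a $q_m$ to $1\in I$, and all other points to $z$. These are actions of $S'$ by nonexpansive maps.

On $K_n$, the map $a$ factors through the quasi-discrete space $2_{1+1/n}$. Coproducts of quasi-discrete spaces are quasi-discrete, so $B$ is a $T_{S'}$-algebra.

The evident surjection $e:B\to A$ is equivariant, and every finite subspace of $A$ lifts isometrically through it. Since $T_{S'}n=n+S'\times n$, the operations $t_B$ are just $x_j$, $ax_j$ and $ox_j$. They descend to nonexpansive operations on $A$.

If $T_{S'}$ were ω-basic, Theorem 5.1(b) would make $a:A\to A$ factor through $QA$. Then $a$ would be constant on $K$, which it is not.

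**Preservation properties.** The common functor $X\mapsto X+QX+QX$ preserves surjections. Let $(X_j)$ be a directed diagram of split monomorphisms. The connecting maps between the $QX_j$ are also split, so they are isometric embeddings. Their union is quasi-discrete, hence complete. It is therefore the colimit of the $QX_j$ both in $\mathbf V$ and among quasi-discrete spaces. The reflector preserves colimits, so this union is $Q(\operatorname{colim}X_j)$. Thus $Q$, and hence the common functor, preserves directed colimits of split monomorphisms. ∎
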